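# A short proof of the structure theorem for the Chiu–Tamarkin complex of a convex toric domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Zhang determined the structure of the $\mathbb Z/\ell$-equivariant Chiu–Tamarkin cohomology of a convex toric domain. He deduced that his sheaf-theoretic capacities of such a domain equal those of Gutt and Hutchings. We give a short proof that never computes the group action. Convexity bounds the degrees of the underlying complex, and Smith theory shows that the action is free modulo the constant loops. The microlocal kernel is constructed from scratch.

## 1. Introduction

### The theorem

Let $V=\mathbb R^d$. Identify $T^*V$ with $\mathbb C^d$ by $w=q+i\xi$, and put $\mu(w)=(\pi|w_1|^2,\dots,\pi|w_d|^2)$. A *convex toric domain* is a set $X_\Omega=\mu^{-1}(\Omega)$, where $\Omega\subset\mathbb R^d$ is open, convex and contains $\mathbb R^d_{\le0}$. The domain need not be bounded or smooth. For $T\ge0$ put
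$$h(z)=\sup_{\zeta\in\Omega}\langle z,\zeta\rangle\in[0,\infty],\qquad \Sigma_T=\{h\le T\},\qquad I(z)=\sum_i\lfloor z_i\rfloor,\qquad I_T=\max_{\Sigma_T}I .$$
The set $\Sigma_T=T\Sigma_1$ is a compact convex subset of $\mathbb R^d_{\ge0}$ containing $0$. In the notation of [Z1] it is $-\Omega_T^\circ$; we have reversed the sign of $z$.

Let $\ell\ge2$, let $p$ be its least prime factor, and put $G=\mathbb Z/\ell$ and $\mathbf k=\mathbb F_p$. The algebra $A=\operatorname{Ext}^*_G(\mathbf k,\mathbf k)$ is free over $\mathbf k[u]$ with basis $1,\theta$, where $|u|=2$ and $|\theta|=1$. "Torsion" always means $\mathbf k[u]$-torsion.

The Chiu–Tamarkin cohomology $H^*C_T^{\mathbb Z/\ell}(U,\mathbf k)$ of an open set $U$ is a graded $A$-module with a fundamental class $\eta$ of degree $0$. We recall the definition in §2. Zhang's capacity $c_k(U)$ is the infimum of those $T\ge0$ for which $u^k$ divides $\eta$ for every $\ell$ whose least prime factor is large enough.

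**Theorem** (Zhang's structure theorem [Z1]). *Suppose that $\Sigma_T\subset[0,p)^d$, that is, $0\le T<p/\|\Omega_1^\circ\|_\infty$. Let $M=H^*C_T^{\mathbb Z/\ell}(X_\Omega,\mathbf k)$.*

1. *For each $Z\in\Sigma_T$, the inclusion of the segment $\overline{0Z}\subset\Sigma_T$ induces a factorization $\eta=u^{I(Z)}\Lambda_Z$, where $\Lambda_Z\in M^{-2I(Z)}$ is not torsion. In particular $\eta\ne0$.*
2. *The lowest degree in which $M$ is nonzero is exactly $-2I_T$.*
3. *$M$ is finitely generated of rank $2$ over $\mathbf k[u]$. If $Z\in\Sigma_T$ and $I(Z)=I_T$, then $M=A\Lambda_Z\oplus\operatorname{Tors}M$, and $A\Lambda_Z$ is free over $A$. The torsion lies in degrees $[-2I_T,-1]$, and it vanishes if $X_\Omega$ is an ellipsoid.*

For $v\in\mathbb Z^d_{\ge0}$ write $|v|=\sum v_i$.

**Corollary** ([Z1]). *For every $k\ge1$,*
$$c_k(X_\Omega)=\inf\{T\ge 0: I_T\ge k\}=\min_{v\in\mathbb Z^d_{\ge0},\ |v|=k}\ \sup_{\zeta\in\Omega\cap\mathbb R^d_{\ge0}}\langle v,\zeta\rangle .$$

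The last expression is the Gutt–Hutchings formula [GH]. In [Z1] the Theorem is also the source of the positivity of $c_k$ and of the formula for the contact capacities. The general properties of $c_k$, such as Hamiltonian invariance, are separate statements that we neither use nor reprove.

### Previous proofs

Chiu [C], following ideas of Tamarkin, defined the complex and computed it for balls.

Zhang's proof takes from Chiu the quantization of rotations, the projector theorem and an equivariant generating function formula. It then analyses the microsupport of an $\ell$-fold loop sheaf and models the complex equivariantly by a union of products of quadratic cones of large dimension. The factor $u^{I(Z)}$ comes from a Chern class computation. The degree bound comes from proper deformation retractions, lens spaces and a Mayer–Vietoris induction over "almost cubes".

Li and Zhang [LZ2] recently gave a chain model for the $S^1$-equivariant complex of every toric domain. It recovers the capacity formula and much more. Their theory rests on the cyclic homology of dualizable $\infty$-categories and on equivariant Gysin and Künneth theorems [LZ1].

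### What is new

The statement is Zhang's, with the splitting in (3) made explicit. The new contribution is the proof, which replaces the equivariant models by two observations about the fibre $N$ of the fundamental class.

* Without its group action, $N$ is built from the intersections of $\Sigma_T$ with orthants. These are convex, so $N$ lies in degrees $[1,2I_T]$ (§4).
* One loop of length $\ell$ and $p$ loops of length $\ell/p$ have the same $\mathbb Z/p$-fixed points. The hypothesis says exactly that $I_{T/p}=0$, so the short loops contribute nothing. This forces $N$ to be a finite complex of free modules over the Sylow $p$-subgroup of $G$ (§5).

We use no result of [C], [Z1], [LZ1] or [LZ2]. The inputs are the standard operations on sheaves and three general facts about microsupports, stated in §2.

Several ideas are borrowed. The formula for the kernel and the use of the Fourier transform in §3 are due to Tamarkin, Chiu and Zhang. Lemma 5 is the non-equivariant part of a formula of Chiu. We give short proofs of both. Comparing one long loop with $p$ short ones is the mechanism of the localization theorems of Seidel [Se] and Shelukhin–Zhao [SZ] in Floer theory. Enclosing $X_\Omega$ in an ellipsoid is a device from [GH], and the exact sequence in §6 also ends Zhang's proof.

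## 2. Definitions and tools

### Notation

We work in unbounded derived categories of sheaves of $\mathbf k$-vector spaces, as in [T]. We use base change, the projection formula and the Künneth formula freely [KS, Sp].

Let $B$ be a manifold. For complexes $F,F'$ on $B\times\mathbb R_t$, let $F\cdot F'$ be their convolution in $t$: tensor the pullbacks to $B\times\mathbb R^2$, and push forward with compact supports along $t_1+t_2$. For a locally closed $W\subset B$ and a continuous $f:B\to\mathbb R$, put
$$1_W=\mathbf k_{W\times[0,\infty)},\qquad 1=1_B,\qquad \mathsf e(f)=\mathbf k_{\{t+f\ge0\}} .$$
Then $\mathsf e(f)\cdot\mathsf e(g)\cong\mathsf e(f+g)$. The *Tamarkin category* $\mathcal D(B)$ consists of those $F$ for which $F\cdot1\to F$ is an isomorphism.

We write objects as functions on $B$. Substitution means pullback, and $\int dx$ means pushforward with compact supports along $x$. For kernels $K,K'\in\mathcal D(V\times V)$ and $F\in\mathcal D(V)$, put
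$$F\star K=\int F(q)\cdot K(q,q')\,dq,\qquad K\star K'=\int K(q,x)\cdot K'(x,q')\,dx,\qquad \operatorname{Tr}K=\int K(q,q)\,dq .$$
The unit for $\star$ is $1_\Delta$, where $\Delta$ is the diagonal. Further variables are carried along as parameters. All isomorphisms are isomorphisms of sheaves over the parameter space.

### Microsupport

For $F\in\mathcal D(B)$, let $\operatorname{ms}F\subset T^*B$ be the closure of
$$\{(b,\xi/\tau):(b,t;\xi,\tau)\in SS(F),\ \tau>0\}.$$
We use the following facts.

* **(M1)** $F$ vanishes over an open set $W$ if and only if $\operatorname{ms}F\cap T^*W=\emptyset$. Indeed, $\mathcal D(W)$ is the left orthogonal of the sheaves with $SS\subset\{\tau\le0\}$ [T, Prop. 2.2].
* **(M2)** Pulling back by a diffeomorphism, or by a projection $B\times\mathbb R\to B$, pulls back $\operatorname{ms}$ [KS, Prop. 5.4.5]. For smooth $f$ we have $\operatorname{ms}(F\cdot\mathsf e(f))=\operatorname{ms}F+df$, because multiplication by $\mathsf e(f)$ is the change of variable $t\mapsto t-f$.
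* **(M3)** Let $F\in\mathcal D(B\times\mathbb R_x)$. Every point of $\operatorname{ms}\int F\,dx$ is a limit of points $a_n\in T^*B$ for which there are $(a_n;x_n,\xi_n)\in\operatorname{ms}F$ with $\xi_n\to0$ [T, Cor. 3.4].

### Microlocal kernels

Let $U\subset T^*V$ be open, and let $\mathcal C\subset\mathcal D(V)$ consist of the objects whose $\operatorname{ms}$ misses $U$. A *microlocal kernel* of $U$ is a morphism $\varepsilon:P\to1_\Delta$ in $\mathcal D(V\times V)$, with cone $Q$, such that
$$F\star P\in{}^\perp\mathcal C\quad\text{and}\quad F\star Q\in\mathcal C\qquad\text{for all }F\in\mathcal D(V).$$
(Zhang defines $c_k$ as above for sets that have such a kernel over $\mathbb Z$. This is no restriction [Z2].)

Suppose $(P',Q')$ is a second such pair. Then $F\star P\star Q'$ and $F\star Q\star P'$ lie in $\mathcal C\cap{}^\perp\mathcal C=0$. Taking $F=1_{\{q\}}$ for all $q$ gives $P\star Q'=Q\star P'=0$. Hence $P\leftarrow P\star P'\to P'$ are isomorphisms over $1_\Delta$. So the kernel is unique, and
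$$P^{\star n}\cong P\quad\text{over }1_\Delta\qquad(n\ge1).\tag{1}$$

### The Chiu–Tamarkin complex

For $n\ge1$ and $T\ge0$, consider the space of discrete loops
$$Y_n(T)=\Big\{(q_j,t_j)_{j\in\mathbb Z/n}\in(V\times\mathbb R)^n:\ \sum t_j=T\Big\}.$$
A kernel $K$ gives the complex of sheaves $K_n=\bigotimes_jK(q_{j-1},q_j,t_j)$ on $Y_n(T)$. It is $\mathbb Z/n$-equivariant under cyclic permutation of the factors, with Koszul signs. Put
$$\mathsf F_n(K,T)=R\Gamma_c(Y_n(T),K_n)[d]\in D(\mathbf k[\mathbb Z/n]).$$
This construction preserves quasi-isomorphisms, so it is a functor on the derived category. If we forget the action, it is the stalk of $\operatorname{Tr}(K^{\star n})[d]$ at $t=T$.

The sheaf $(1_\Delta)_n$ is the constant sheaf on the product of $V$ with a closed simplex. Thus $\mathsf F_n(1_\Delta,T)=\mathbf k$, with trivial action. By definition,
$$H^*C_T^{\mathbb Z/\ell}(U,\mathbf k)=\operatorname{Ext}^*_G(\mathsf F_\ell(P,T),\mathbf k),$$
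and $\eta:\mathsf F_\ell(P,T)\to\mathbf k$ is the morphism induced by $\varepsilon$.

## 3. The kernel of a convex toric domain

**Lemma 1.** *Let $a,c$ be continuous functions of the parameters. Then*
$$\int\mathsf e(-a(x-c)^2)\,dx\cong1\ \ (a>0),\qquad \int\mathsf e(ax^2)\,dx\cong1[-1]\ \ (a\ge0),\qquad \int\mathsf e(xy)\,dx\cong1_{\{y=0\}}[-1].$$

*Proof.* Restrict the integrands to the closed subsets $\{x=c,\ t\ge0\}$, $\{t\ge0\}$ and $\{y=0,\ t\ge0\}$, respectively. On each $x$-line this restriction is an isomorphism on $R\Gamma_c$, because a compact interval has the cohomology of a point and a closed ray has $R\Gamma_c=0$. ∎

We first work in dimension one. Let $\Phi=\mathsf e(qq')$ be the Fourier kernel. By Lemma 1, $\Phi^{\star2}\cong1_{\{q+q'=0\}}[-1]$. Hence $\Phi^{\star4}\cong1_\Delta[-2]$, and $\Phi$ has inverse $\mathsf e(-qq')[1]$. Part (a) of the next lemma is [T, Thm. 3.6] with parameters.

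**Lemma 2.** *Let $F\in\mathcal D(B\times\mathbb R_q)$.*

*(a) $\operatorname{ms}(F\star\Phi)=\{(a;iw):(a;w)\in\operatorname{ms}F\}$.*

*(b) If $\xi=0$ on $\operatorname{ms}F$, then $F$ is pulled back from $\mathcal D(B)$.*

*Proof.* (a) By (M2) and (M3), a point $(a;q',\xi')$ of the left side is a limit of points $(a_n;q_n',q_n)$ with $(a_n;q_n,\xi_n)\in\operatorname{ms}F$ and $\xi_n+q_n'\to0$. So $(a;\xi',-q')\in\operatorname{ms}F$. This proves "$\subset$". Applying it four times gives equality.

(b) By (a) and (M1), $F\star\Phi$ is supported on $\{q'=0\}$. Now apply the inverse transform. ∎

### Rotations

For $0<\alpha<\pi$, put
$$S_\alpha(q,q')=\frac{qq'}{\sin\alpha}-\frac{\cot\alpha}{2}\,(q^2+q'^2).$$
For $0<\alpha<\pi/2$, completing the square gives
$$qx+S_\alpha(x,q')=S_{\alpha+\pi/2}(q,q')-\frac{\cot\alpha}{2}\Big(x-q\tan\alpha-\frac{q'}{\cos\alpha}\Big)^2 .$$
So $\Phi\star\mathsf e(S_\alpha)\cong\mathsf e(S_{\alpha+\pi/2})$ in this range, by Lemma 1. It follows that the families
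$$\Phi^{\star j}\star\mathsf e(S_{2\pi z-j\pi/2}),\qquad z\in J_j=\big(\tfrac j4,\tfrac{j+2}4\big),\quad j\in\mathbb Z,$$
are isomorphic on overlaps. The even intervals $J_j$ are pairwise disjoint, and so are the odd ones. We are therefore gluing over just two open sets, which is always possible in the derived category by a Mayer–Vietoris cone. We obtain a family of kernels $\mathcal S(z)$, $z\in\mathbb R$. It satisfies $\mathcal S(0)\cong1_\Delta$ and $\mathcal S(1)\cong\Phi^{\star4}\cong1_\Delta[-2]$.

**Lemma 3.** *(a) For $F\in\mathcal D(B\times\mathbb R_q)$,*
$$\operatorname{ms}(F\star\mathcal S)=\{(a;\,z,\pi|w|^2;\,e^{2\pi iz}w):\ (a;w)\in\operatorname{ms}F,\ z\in\mathbb R\}.$$

*(b) $\mathcal S(y)\star\mathcal S(z)\cong\mathcal S(y+z)$ over $\mathbb R^2_{y,z}$.*

*Proof.* Allow $F$ to depend on $z$ as well, and let $\zeta$ be the coordinate dual to $z$. We claim that $F(z)\mapsto F(z)\star\mathcal S(z)$ transforms $\operatorname{ms}$ by the bijection
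$$(a;\,z,\zeta;\,w)\longmapsto(a;\,z,\zeta+\pi|w|^2;\,e^{2\pi iz}w).\tag{2}$$
This can be checked over each $J_j$. Put $\alpha=2\pi z-j\pi/2$. The factor $\Phi^{\star j}$ multiplies $w$ by $i^j$. The operation $\star\,\mathsf e(S_\alpha)$ consists of four steps: multiply by $\mathsf e(-\frac12q^2\cot\alpha)$, apply $\Phi$, substitute $q'/\sin\alpha$ for the new variable, and multiply by $\mathsf e(-\frac12q'^2\cot\alpha)$. By (M2) and Lemma 2(a), it transforms $\operatorname{ms}$ according to
$$\xi=-\partial_qS_\alpha,\qquad \xi'=\partial_{q'}S_\alpha,\qquad \zeta'=\zeta+2\pi\,\partial_\alpha S_\alpha .$$
The first two equations say that $w'=e^{i\alpha}w$, and then $\partial_\alpha S_\alpha=|w|^2/2$. This proves (2). Part (a) is the case where $F$ does not depend on $z$.

For (b), take $F(z)=\mathcal S(x-z)$, with $x$ and the first variable of the kernel as parameters. By (a) applied to $1_\Delta$, and by (M2), we have $\zeta=-\pi|w|^2$ on $\operatorname{ms}F$. So (2) gives $\zeta=0$ on $\operatorname{ms}(\mathcal S(x-z)\star\mathcal S(z))$. By Lemma 2(b), this object is independent of $z$. Its value at $z=0$ is $\mathcal S(x)$. ∎

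### The kernel

In dimension $d$, put $\mathcal T(z)=\prod_i\mathcal S(z_i)(q_i,q_i')$ for $z\in\mathbb R^d$. Let $L=\mathbf k_{\{t\ge h(z)\}}\in\mathcal D(\mathbb R^d)$. Restriction to $z=0$ is a morphism $L\to1_{\{0\}}$. It induces
$$\varepsilon:\ P=\int\mathcal T(z)\cdot L(z)\,dz\ \longrightarrow\ \mathcal T(0)=1_\Delta .\tag{3}$$
For $z\ge0$, the complex $\mathcal S(z)$ lies in degrees $\ge0$ by construction. Since $L$ is supported over $\mathbb R^d_{\ge0}$, the complex $P$ is bounded below.

**Proposition 4.** *The morphism (3) is the microlocal kernel of $X_\Omega$.*

*Proof.* For $F\in\mathcal D(V)$, define
$$\Psi F=\int(F\star\mathcal T(z))\cdot\mathsf e(-\langle z,\zeta\rangle)\,dz\ \in\mathcal D(\mathbb R^d_\zeta\times V).$$
This functor has three properties.

*(i) $\Psi$ is faithful.* By Lemma 1, $\int\Psi F\,d\zeta\cong F[-d]$, naturally in $F$.

*(ii) $F\in\mathcal C$ if and only if $\Psi F$ vanishes over $\Omega$.* Apply Lemmas 3(a) and 2(a) one coordinate at a time. They show that the projection of $\operatorname{ms}\Psi F$ to $\mathbb R^d_\zeta$ is $\mu(\operatorname{ms}F)$. Now use (M1).

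*(iii) The map $\Psi(F\star P)\to\Psi F$ is an isomorphism over $\Omega$, and its source has zero stalks outside $\Omega$.* By Lemma 3(b) and a change of variable,
$$\Psi(F\star P)\cong\Psi F\cdot\widehat L,\qquad \widehat L(\zeta)=\int L(y)\cdot\mathsf e(\langle y,\zeta\rangle)\,dy ,$$
naturally in $L$. So it suffices to prove the same assertions for $\widehat L\to1$. The stalk of this map at $(\zeta,t)$ is the restriction $R\Gamma_c(W)\to R\Gamma_c(W\cap\{0\})$, where $W$ is the closed convex set
$$W=\{y:\ h(y)-\langle y,\zeta\rangle\le t\}\subset\mathbb R^d_{\ge0}.$$

If $\zeta\in\Omega$, then $h(y)-\langle y,\zeta\rangle\ge\delta\|y\|$ for some $\delta>0$. So $W$ is empty for $t<0$, and it is compact and contains $0$ for $t\ge0$. The restriction is an isomorphism in both cases.

If $\zeta\notin\Omega$, a separating hyperplane gives $y_0\ne0$ with $h(y_0)\le\langle y_0,\zeta\rangle$. Then $W+\mathbb R_{\ge0}\,y_0\subset W$. Since $W$ contains no line, each line parallel to $y_0$ meets $W$ in a closed ray or not at all. Hence $R\Gamma_c(W)=0$. This proves (iii).

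By (iii), $\Psi(F\star Q)$ vanishes over $\Omega$, so $F\star Q\in\mathcal C$ by (ii). Now let $f:F\star P\to F'$ be a morphism with $F'\in\mathcal C$. The source of $\Psi f$ is an extension by zero from $\Omega$, and its target vanishes over $\Omega$. So $\Psi f=0$, and $f=0$ by (i). ∎

## 4. The complex without its group action

**Lemma 5.** *For every $n\in\mathbb Z$, we have $\operatorname{Tr}\mathcal S(z)\cong1[-1-2n]$ over $z\in[n,n+1)$.*

*Proof.* By Lemma 3(b), $\mathcal S(z+1)\cong\mathcal S(z)[-2]$, so we may take $n=1$. Then $\mathcal S(z)\cong\mathsf e(S_\alpha)^{\star4}$ with $\alpha=\pi z/2\in[\pi/2,\pi)$. Its trace is $\int\mathsf e(f)\,dq_1\cdots dq_4$, where
$$f=\frac{(q_1+q_3)(q_2+q_4)-\cos\alpha\sum_jq_j^2}{\sin\alpha}.$$
The form $(q_1+q_3)(q_2+q_4)$ has eigenvalues $1,0,0,-1$, and $-1<\cos\alpha\le0$. So in a fixed orthonormal basis, $f$ is diagonal with three nonnegative coefficients and one negative coefficient. Lemma 1 gives $1[-3]$. ∎

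Define $N_n(T)$ by the distinguished triangle
$$N_n(T)\longrightarrow\mathsf F_n(P,T)\longrightarrow\mathbf k\xrightarrow{+1},\tag{4}$$
where the second map is induced by $\varepsilon$.

**Proposition 6.** *Let $n\ge1$ and $T\ge0$ be arbitrary.*

*(a) The cohomology of $N_n(T)$ is finite-dimensional and lies in degrees $[1,2I_T]$. In particular, $N_n(T)=0$ if $I_T=0$.*

*(b) If $\Sigma_T$ is a segment $\overline{0Z}$, then the cohomology of $\mathsf F_n(P,T)$ is one-dimensional and lies in degree $2I(Z)$.*

*Proof.* These statements ignore the action, so by (1) we may take $n=1$. We have
$$\operatorname{Tr}P=\int\operatorname{Tr}\mathcal S(z_1)\cdots\operatorname{Tr}\mathcal S(z_d)\cdot L(z)\,dz .$$
Restrict the integrand to $t=T$ and shift it by $[d]$. This gives a complex $\mathcal G$ on $\mathbb R^d$, supported on $\Sigma_T$, with $\mathsf F_1(P,T)=R\Gamma_c(\mathbb R^d,\mathcal G)$. The map to $\mathbf k$ is restriction to the origin, so $N_1(T)=R\Gamma_c(\mathbb R^d\setminus0,\mathcal G)$.

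For $v\in\mathbb Z^d_{\ge0}$, let $\square_v=v+[0,1)^d$. By Lemma 5,
$$\mathcal G|_{\square_v}\cong\mathbf k_{\Sigma_T\cap\square_v}[-2|v|].$$
Filtering by the closed sets $\{I\ge r\}$ shows that $\mathcal G$ is a finite iterated extension of these pieces, extended by zero.

(a) Take the external tensor product of the resolutions
$$0\to\mathbf k_{[v_i,v_i+1)}\to\mathbf k_{[v_i,\infty)}\to\mathbf k_{[v_i+1,\infty)}\to0 .$$
This resolves $\mathbf k_{\square_v}$ by the constant sheaves on the orthants $v'+\mathbb R^d_{\ge0}$, for $v'\in v+\{0,1\}^d$, placed in degree $|v'|-|v|$. So $N_1(T)$ is a finite iterated extension of the complexes
$$R\Gamma_c\big((\Sigma_T\setminus0)\cap(v'+\mathbb R^d_{\ge0})\big)\,[-|v|-|v'|].$$
For $v'=0$ this complex vanishes, since $\Sigma_T$ is compact and convex. For $v'\ne0$ the intersection is compact and convex. If it is nonempty, then $|v|\le|v'|\le I_T$, and we get one copy of $\mathbf k$ in degree $|v|+|v'|\in[1,2I_T]$.

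(b) The cubes cut the segment into half-open intervals, which have $R\Gamma_c=0$, and one closed interval containing $Z$, which may be a point. The latter contributes $\mathbf k[-2I(Z)]$. ∎

## 5. The group action

Let $G_1\subset G$ be the subgroup of order $p$. We need two classical lemmas, and include their proofs.

**Lemma 7** (Smith–Borel localization). *Let $G_1$ act on a manifold $Y$, and let $\mathcal N$ be a bounded below complex of equivariant sheaves on $Y$. The restriction $R\Gamma_c(Y,\mathcal N)\to R\Gamma_c(Y^{G_1},\mathcal N)$ induces an isomorphism on $\operatorname{Ext}^i_{G_1}(-,\mathbf k)$ for all large $i$.*

*Proof.* The fibre of the restriction is $E=R\Gamma_c(W,\mathcal N)$, where $W=Y\setminus Y^{G_1}$. The action on $W$ is free, so $\mathcal N|_W$ is pulled back from a complex $\overline{\mathcal N}$ on $W/G_1$. Its direct image on $W/G_1$ is the tensor product of $\overline{\mathcal N}$ with a locally free $\mathbf k[G_1]$-module of rank one. The projection formula gives
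$$\mathbf k\otimes^L_{\mathbf k[G_1]}E\cong R\Gamma_c(W/G_1,\overline{\mathcal N}).$$
This complex is bounded below, and $\operatorname{Ext}^i_{G_1}(E,\mathbf k)$ is dual to its cohomology in degree $-i$. ∎

**Lemma 8.** *Let $N$ be a complex of $\mathbf k[G]$-modules whose cohomology is finite-dimensional and lies in degrees $[a,b]$. Suppose that $\operatorname{Ext}^i_{G_1}(N,\mathbf k)=0$ for large $i$. Then $\operatorname{Ext}^*_G(N,\mathbf k)$ is finite-dimensional and lies in degrees $[-b,-a]$.*

*Proof.* Restriction to the Sylow $p$-subgroup is injective on Ext, so we may assume that $\ell$ is a power of $p$. Then $\mathbf k[G]=\mathbf k[x]/(x^\ell)$ and $\mathbf k[G_1]=\mathbf k[y]/(y^p)$, with $y=x^{\ell/p}$. We may also assume $N\neq0$.

Truncating a free resolution represents $N$ by a complex of finite-dimensional modules
$$E^a\to E^{a+1}\to\dots\to E^b$$
in which all terms except possibly $E^a$ are free. It suffices to show that $E^a$ is free too.

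By hypothesis, $\operatorname{Ext}^i_{G_1}(E^a,\mathbf k)=0$ for large $i$. A Jordan block $\mathbf k[y]/(y^j)$ with $0<j<p$ has a periodic minimal resolution, and hence nonzero Ext in every degree $\ge0$. So $E^a$ is free over $\mathbf k[G_1]$, and so is each of its Jordan summands $\mathbf k[x]/(x^s)$. For such a summand, freeness gives $s=p\dim\operatorname{coker}y=p\min(s,\ell/p)$. This forces $s=\ell$. ∎

The next proposition is the only place where the bound on $T$ is used.

**Proposition 9.** *If $\Sigma_T\subset[0,p)^d$, then $\operatorname{Ext}^*_G(N_\ell(T),\mathbf k)$ is finite-dimensional and lies in degrees $[-2I_T,-1]$.*

*Proof.* Put $m=\ell/p$. Represent $\varepsilon$ by a map of bounded below complexes of sheaves. Consider the following two $G_1$-manifolds and equivariant complexes:
$$Y=Y_\ell(T),\qquad\mathcal N=\operatorname{Cone}\big(P_\ell\to(1_\Delta)_\ell\big)[-1];$$
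$$Y'=Y_m(T/p)^p,\qquad\mathcal N'=\operatorname{Cone}\big(P_m^{\boxtimes p}\to(1_\Delta)_m^{\boxtimes p}\big)[-1].$$
A generator of $G_1$ acts on $Y$ by shifting the indices by $m$, and on $Y'$ by permuting the $p$ factors cyclically.

The fixed points in $Y$ are the $m$-periodic loops, and the fixed points in $Y'$ form the diagonal. So both fixed sets are $Y_m(T/p)$. On this set, $P_\ell$ and $P_m^{\boxtimes p}$ both restrict to $P_m^{\otimes p}$, with $G_1$ permuting the factors cyclically. This identification is natural in the kernel. Hence $\mathcal N$ and $\mathcal N'$ restrict to the same equivariant complex.

Applying Lemma 7 to $Y$ and to $Y'$, we get
$$\operatorname{Ext}^i_{G_1}(N_\ell(T),\mathbf k)=\operatorname{Ext}^i_{G_1}(R\Gamma_c(Y,\mathcal N)[d],\mathbf k)\cong\operatorname{Ext}^i_{G_1}(R\Gamma_c(Y',\mathcal N')[d],\mathbf k)$$
for large $i$.

The hypothesis says that $I_{T/p}=0$. By Proposition 6(a), the map $P_m\to(1_\Delta)_m$ is therefore an isomorphism on $R\Gamma_c(Y_m(T/p),-)$. The ordinary Künneth formula gives $R\Gamma_c(Y',\mathcal N')=0$. So the groups above vanish for large $i$. Now apply Lemma 8, with $[a,b]=[1,2I_T]$ from Proposition 6(a). ∎

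## 6. Proofs of the Theorem and the Corollary

**Rank, torsion and the degree bound.** Apply $\operatorname{Ext}^*_G(-,\mathbf k)$ to (4) with $n=\ell$. By Proposition 9, the connecting map goes from a torsion module to the torsion-free module $A$, so it is zero. We obtain an exact sequence of graded $A$-modules
$$0\longrightarrow A\xrightarrow{\ 1\mapsto\eta\ }M\longrightarrow\operatorname{Ext}^*_G(N_\ell(T),\mathbf k)\longrightarrow0.\tag{5}$$
Its last term is finite-dimensional and lies in degrees $[-2I_T,-1]$. Hence $\eta$ is not torsion, $M$ is finitely generated of rank $2$, and $M$ vanishes below degree $-2I_T$. The torsion of $M$ injects into the last term, so it lies in degrees $[-2I_T,-1]$.

**Ellipsoids.** Every character $G\to\mathbb F_p^\times$ is trivial, because $p$ is the least prime factor of $\ell$ and so $\gcd(\ell,p-1)=1$. Thus, whenever $\Sigma_T$ is a segment $\overline{0Z}$, Proposition 6(b) gives
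$$\mathsf F_\ell(P,T)\cong\mathbf k[-2I(Z)]\quad\text{in }D(\mathbf k[G]).\tag{6}$$
An ellipsoid can be defined by a half-space $\Omega=\{\sum\zeta_i/a_i<1\}$. Then $\Sigma_T$ is the segment from $0$ to $(T/a_1,\dots,T/a_d)$. By (6), $M$ is a shift of $A$ and has no torsion.

**The factorization.** Return to a general $\Omega$, and let $Z\in\Sigma_T$. If $Z=0$, take $\Lambda_Z=\eta$. Otherwise $T>0$, and the half-space $\Omega'=\{\zeta:\langle Z,\zeta\rangle<T\}$ contains $\Omega$. Use primes for the objects attached to $\Omega'$. Then $\Sigma'_T=\overline{0Z}$.

The sheaves $L$ and $L'$ are the constant sheaves on the cones over $\Sigma_T\times\{T\}$ and $\overline{0Z}\times\{T\}$. So the inclusions $\{0\}\subset\overline{0Z}\subset\Sigma_T$ give restriction maps $L\to L'\to1_{\{0\}}$. By (3), these factor $\eta$ equivariantly as
$$\mathsf F_\ell(P,T)\xrightarrow{\ \rho\ }\mathsf F_\ell(P',T)\xrightarrow{\ \eta'\ }\mathbf k .$$
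By (6), the middle term is $\mathbf k[-2I(Z)]$. Hence $\eta'$ lies in $A^{2I(Z)}=\mathbf k\,u^{I(Z)}$. It is nonzero because $\eta\ne0$, so we may scale the isomorphism (6) to make $\eta'=u^{I(Z)}$. Then $\Lambda_Z=\rho\in M^{-2I(Z)}$ satisfies $\eta=u^{I(Z)}\Lambda_Z$. It is not torsion, because $\eta$ is not. This proves part 1. Taking $I(Z)=I_T$ completes part 2.

**The free part.** Let $I(Z)=I_T$. By (5), $M/\operatorname{Tors}M$ embeds in $M[u^{-1}]=A[u^{-1}]\,\eta$. Its image lies in the part of degree $\ge-2I_T$, which is $u^{-I_T}A\eta$. The submodule $A\Lambda_Z$ already maps isomorphically onto this part. Hence $M=A\Lambda_Z\oplus\operatorname{Tors}M$, with $A\Lambda_Z$ free over $A$. This completes part 3 and the proof of the Theorem. ∎

**Proof of the Corollary.** Fix $T$. The Theorem applies to every $\ell$ whose least prime factor is large enough. If $k\le I_T$, then $u^k$ divides $\eta$ by part 1. If $k>I_T$, it does not, because $M^{-2k}=0$ and $\eta\ne0$. This proves the first equality.

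For the second, put $\Omega_+=\Omega\cap\mathbb R^d_{\ge0}$. An open convex set containing $\mathbb R^d_{\le0}$ is stable under decreasing coordinates. So $\Omega_+-\mathbb R^d_{\ge0}=\{\zeta:\zeta^+\in\Omega\}$, where $\zeta^+$ is the coordinatewise positive part. This set is open and convex and defines the same domain, so we may take it as $\Omega$.

Then $h(z)=\sup_{\zeta\in\Omega_+}\langle z,\zeta\rangle$ on $\mathbb R^d_{\ge0}$, and this function is nondecreasing in each coordinate. Hence $I_T\ge k$ if and only if $h(v)\le T$ for some $v\in\mathbb Z^d_{\ge0}$ with $|v|=k$. ∎

## References

[C] S.-F. Chiu, *Non-squeezing property of contact balls*, Duke Math. J. 166 (2017), 605–655.

[GH] J. Gutt and M. Hutchings, *Symplectic capacities from positive $S^1$-equivariant symplectic homology*, Algebr. Geom. Topol. 18 (2018), 3537–3600.

[KS] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

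[LZ1] W. Li and B. Zhang, *Cyclic homology of sheaf categories*, arXiv:2611.21205.

[LZ2] W. Li and B. Zhang, *Capacities from the Chiu–Tamarkin complex II: Product formula and toric domains*, arXiv:2611.21220.

[Se] P. Seidel, *The equivariant pair-of-pants product in fixed point Floer cohomology*, Geom. Funct. Anal. 25 (2015), 942–1007.

[SZ] E. Shelukhin and J. Zhao, *The $\mathbb Z/p\mathbb Z$-equivariant product-isomorphism in fixed point Floer cohomology*, J. Symplectic Geom. 19 (2021), 1101–1188.

[Sp] N. Spaltenstein, *Resolutions of unbounded complexes*, Compositio Math. 65 (1988), 121–154.

[T] D. Tamarkin, *Microlocal condition for non-displaceability*, in *Algebraic and Analytic Microlocal Analysis*, Springer, 2018, 99–223. Numbering as in arXiv:0809.1584.

[Z1] B. Zhang, *Capacities from the Chiu–Tamarkin complex*, arXiv:2103.05143.

[Z2] B. Zhang, *Idempotence of microlocal kernels and $S^1$-equivariant Chiu–Tamarkin invariant*, arXiv:2306.12316.
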